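\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cl}{\mathcal{C}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Prob}{Prob}

\title[The gap of the colored Motzkin and Fredkin chains]
{Weighted colored paths and the spectral gap of the Motzkin and Fredkin spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the area-weighted Motzkin and Fredkin spin chains are gapped for
every weight $0<t<1$ and every number of colors, with open, pinned or periodic
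boundary conditions. For the Motzkin chain this was predicted by Zhang, Ahmadain
and Klich, and proved for one color by Andrei, Lemm and Movassagh. The proof
rests on a factorization of weighted colored paths at their cuts.
\end{abstract}

\maketitle

\section{Introduction}

The Motzkin chain is a quantum spin chain with nearest neighbor interactions
whose ground state is a superposition of Motzkin paths. It was introduced by
Bravyi, Caha, Movassagh, Nagaj and Shor~\cite{BCMNS}. Movassagh and
Shor~\cite{MS} gave each pair of matched steps one of $s$ colors, and Zhang,
Ahmadain and Klich~\cite{ZAK} weighted each path by $t^{\area}$. As soon as
$s\geq2$, the resulting model has a transition at $t=1$: the entanglement entropy
of half the chain is bounded for $t<1$ and proportional to the length for $t>1$.
The Fredkin chain~\cite{SK,SUZKKK} is the analogous model for Dyck paths. Both
chains are defined in Section~\ref{sec:def}.

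For $t\geq1$ the spectral gap closes as the chain grows. We refer
to~\cite{BCMNS,MS,Mov} for $t=1$ and to~\cite{LM,UK,ZK,ALM} for $t>1$. Zhang,
Ahmadain and Klich predicted that the phase $t<1$ is gapped. Andrei, Lemm and
Movassagh~\cite{ALM} proved this for the Motzkin chain with one color. To our
knowledge the colored case, which is the one where the transition to extensive
entanglement occurs, has remained open for both chains.

In this paper we prove that both chains are gapped for all $0<t<1$ and all
$s\geq1$ (Theorem~\ref{thm:main}). As in~\cite{ALM}, we use the criterion of
Fannes, Nachtergaele and Werner~\cite{FNW}, see also~\cite{N}. It asks for an
estimate on the ground spaces of two overlapping intervals. Colors make these
spaces exponentially large. They also create defects that neither interval
detects, namely two matched steps of different colors on opposite sides of the
overlap. We deal with both difficulties by means of \emph{cuts}, which are
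positions where the weighted paths split into two independent parts. Cuts are
frequent, and two cuts of the overlapping intervals, in the right order, yield a
cut of their union. This excludes the defects and reduces the estimate to a
coupling of two random paths. No partition function has to be evaluated.

In Section~\ref{sec:ground} we describe the ground states as measures on paths.
Section~\ref{sec:paths} shows that cuts are frequent, and
Section~\ref{sec:overlap} contains the estimate for overlapping intervals. We
deduce the gap in Section~\ref{sec:gap}, together with a bound on the relaxation
time of a Markov chain on colored paths. Section~\ref{sec:conclusion} lists some
remaining questions.

\section{Notations and definitions}\label{sec:def}

\subsection{Colored words and paths}

Fix an integer $s\geq1$. The \emph{Fredkin alphabet} consists of the \emph{up
letters} $u_1,\dots,u_s$ and the \emph{down letters} $d_1,\dots,d_s$. The index
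of a letter is its \emph{color}. The \emph{Motzkin alphabet} has one more letter,
denoted by $0$. We treat the two cases together.

A word $w$ of length $n$ has \emph{positions} $0,1,\dots,n$, where position $i$
comes after the first $i$ letters. Its \emph{path} is the function $h$ on the
positions such that $h(i)-h(i-1)$ is $1$, $0$ or $-1$ when the $i$th letter is
up, $0$ or down respectively, normalized by $\min h=0$. We set
$\area(w)=\sum_i h(i)$. Up and down letters are matched like opening and closing
parentheses, regardless of their colors.

\begin{definition}
A word is \emph{proper} if any two matched letters have the same color. The
\emph{reduced word} $\red(w)$ of a proper word $w$ is formed by its unmatched up
and down letters. The \emph{class} $\Cl(n,R)$ is the set of proper words of
length $n$ with reduced word $R$.
\end{definition}

We only consider nonempty classes. A reduced word $R$ consists of $a$ down
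letters followed by $b$ up letters, for some $a,b\geq0$. The paths of the class
are all the paths with allowed steps that go from $h(0)=a$ to $h(n)=b$ and have
minimum $0$. Such a path with $k$ up steps is the path of exactly $s^{k-b}$ words
of the class.

For example, $w=d_1\,u_2\,0\,d_2\,u_1$ is proper. Its path is $(1,0,1,1,0,1)$,
its area is $4$, and $\red(w)=d_1u_1$.

\begin{definition}
A position $i$ is a \emph{cut} of a word of length $n$ if at least one of the
following holds:
\begin{itemize}
\item[(C1)] the first $i$ letters are down letters;
\item[(C2)] the last $n-i$ letters are up letters;
\item[(C3)] $h(i)=0$.
\end{itemize}
\end{definition}

With $a=h(0)$ and $b=h(n)$, this says that equality holds in
\begin{equation}\label{eq:cut}
h(i)\geq\max(a-i,\;0,\;b-n+i).
\end{equation}
In each of the three cases, no two matched letters lie on opposite sides of the
cut. The cuts of the word in the example are $0$, $1$, $4$ and $5$.

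\subsection{The spin chains}

Each site carries a Hilbert space with an orthonormal basis indexed by the
alphabet, so that words index a basis of the space of an interval of sites. Fix
$0<t<1$. The Motzkin chain is defined by the vectors
\begin{equation}\label{eq:motzkin}
\begin{gathered}
\ket{u_c0}-t\ket{0u_c},\qquad \ket{0d_c}-t\ket{d_c0},\qquad
\ket{u_cd_c}-t\ket{00},\\
\ket{u_cd_{c'}}\quad(c\neq c'),
\end{gathered}
\end{equation}
and the Fredkin chain by the vectors
\begin{equation}\label{eq:fredkin}
\begin{gathered}
\ket{u_cu_{c'}d_{c''}}-t\ket{u_{c'}d_{c''}u_c},\qquad
\ket{u_{c'}d_{c''}d_c}-t\ket{d_cu_{c'}d_{c''}},\\
\ket{u_cd_c}-\ket{u_{c'}d_{c'}}\quad(c<c'),\qquad
\ket{u_cd_{c'}}\quad(c\neq c'),
\end{gathered}
\end{equation}
where the colors take all possible values.

\begin{definition}
For an interval $\Lambda$ of sites, $H_\Lambda$ is the sum of the orthogonal
projections on the vectors~\eqref{eq:motzkin}, respectively~\eqref{eq:fredkin},
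placed in all possible ways on consecutive sites of $\Lambda$.

The \emph{open} chain of length $N$ is $H_{\{1,\dots,N\}}$. The \emph{periodic}
chain is the same sum on a ring of $N\geq3$ sites. The \emph{pinned} chain is the
open chain plus the two \emph{boundary terms}
\[
\sum_c\ket{d_c}\bra{d_c}\ \text{ on site }1,\qquad
\sum_c\ket{u_c}\bra{u_c}\ \text{ on site }N.
\]
\end{definition}

The pinned chains, with $N$ even, are the models of~\cite{ZAK}
and~\cite{SUZKKK}. Multiplying the projections by fixed positive constants, as
some conventions do, has no effect on the following statement.

\begin{thm}\label{thm:main}
For every $s\geq1$ and $0<t<1$ there is $\gamma=\gamma(s,t)>0$ such that, for
every $N$, the open, pinned and periodic Motzkin and Fredkin chains of length $N$
have no eigenvalue in $(0,\gamma)$.
\end{thm}

\section{Ground states and weighted paths}\label{sec:ground}

Set $q=t^2$ for the Motzkin chain and $q=t$ for the Fredkin chain. In both cases
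$0<q<1$. Let $\mu_{n,R}$ be the probability measure on $\Cl(n,R)$ proportional to
$q^{\area(w)}$, and let
\[
\ket{n,R}=\sum_{w\in\Cl(n,R)}\sqrt{\mu_{n,R}(w)}\,\ket{w}.
\]
These unit vectors have disjoint supports. The following description is
standard~\cite{BCMNS,MS,ZAK,SUZKKK}, and we recall its proof.

\begin{proposition}\label{prop:ground}
If $\Lambda$ has $n$ sites, the vectors $\ket{n,R}$ form a basis of
$\ker H_\Lambda$. Adding the left (resp.\ right) boundary term removes from this
basis the vectors for which $R$ contains a down (resp.\ up) letter.
\end{proposition}

\begin{proof}
Each vector with two terms in~\eqref{eq:motzkin} or~\eqref{eq:fredkin} defines a
\emph{move}, which exchanges the two corresponding factors of a word. The moves
with coefficient $t$ change the area by $1$ in the Motzkin case and by $2$ in the
Fredkin case. The other moves preserve it. Hence $\sum_w\psi(w)\ket w$ belongs to
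$\ker H_\Lambda$ if and only if $\psi(w)q^{-\area(w)/2}$ is invariant under the
moves, and $\psi$ vanishes on the words with a factor $u_cd_{c'}$, $c\neq c'$.

The moves preserve properness and the reduced word. In the Motzkin case they let
$0$ commute with every letter and turn $u_cd_c$ into $00$. In the Fredkin case
they let $u_cd_c$ commute with every letter and turn it into $u_1d_1$. Sending
innermost matched pairs to the right one after the other, we transform a proper
word $w$ into $\red(w)0\cdots0$, respectively $\red(w)u_1d_1\cdots u_1d_1$. For a
word that is not proper, the same procedure produces a factor $u_cd_{c'}$ with
$c\neq c'$. This proves the first assertion.

The left boundary term is diagonal, and a class contains a word starting with a
down letter if and only if $R$ contains a down letter. The right boundary term is
treated in the same way.
\end{proof}

A factor of a proper word is proper. If we replace a proper factor of any word by
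another word of the same class, we perform a sequence of moves. This preserves
properness and the reduced word of the whole word, and changes its area by the
difference of the areas of the two factors. We use this remark throughout.

\begin{lem}\label{lem:factor}
Suppose that some word of $\Cl(n,R)$ has a cut at $i$. There is a factorization
$R=R'R''$, depending only on $n$, $R$ and $i$, such that the words of $\Cl(n,R)$
with a cut at $i$ are exactly the words
\[
w'w'',\qquad w'\in\Cl(i,R'),\quad w''\in\Cl(n-i,R'').
\]
Under $\mu_{n,R}$ conditioned on a cut at $i$, the words $w'$ and $w''$ are
independent, with laws $\mu_{i,R'}$ and $\mu_{n-i,R''}$.
\end{lem}

\begin{proof}
If $i\leq a$, a cut at $i$ means (C1), and $R'$ consists of the first $i$ letters
of $R$. If $i\geq n-b$, it means (C2), and $R''$ consists of the last $n-i$
letters of $R$. Otherwise it means (C3), and $R'$ consists of the down letters of
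$R$. In each case no matched pair passes over the cut, which gives the
description of the words. On these words,
$\area(w'w'')-\area(w')-\area(w'')$ is constant.
\end{proof}

\section{Contacts and cuts}\label{sec:paths}

The paths of a class are closed under pointwise minimum, so there is a
\emph{lowest path} $g$. A position $i$ is a \emph{contact} of a word of the class
if $h(i)=g(i)$. The positions $0$ and $n$ are always contacts.

In the Motzkin case $g$ is the right-hand side of~\eqref{eq:cut}. In the Fredkin
case $g$ goes down $a$ times, alternates between the heights $0$ and $1$, and
goes up $b$ times. It differs from the right-hand side of~\eqref{eq:cut} only at
the peaks of the alternating part. We call a position \emph{regular} if $g$ and
the right-hand side of~\eqref{eq:cut} agree there. Of any two consecutive
positions at least one is regular, and at a regular position a contact is the
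same thing as a cut.

For example, the lowest path of the Fredkin class $\Cl(6,d_1u_2)$ is
$(1,0,1,0,1,0,1)$. All positions are regular except $2$ and $4$.

\begin{lem}\label{lem:excursion}
For every class and all $0\leq k\leq k+K\leq n$,
\[
\mu_{n,R}(\text{no contact in }[k,k+K])\leq\frac{s\,q^{K+1}}{(1-q)^2}.
\]
\end{lem}

\begin{proof}
The weight of a path is $q^{\area}$ times $s$ to the number of up steps. Fix $i$
and $j\geq i+2$, and consider the paths for which $i$ and $j$ are consecutive
contacts. Lower such a path at the positions $i+1,\dots,j-1$, by $1$ in the
Motzkin case and by $2$ in the Fredkin case.

The new path is still weakly above $g$ and agrees with $g$ at $i$ and $j$. Its
step after $i$ has decreased but is at least $g(i+1)-g(i)\geq-1$. Its step before
$j$ has increased but is at most $g(j)-g(j-1)\leq1$. The other steps are
unchanged, parity is respected in the Fredkin case, and the minimum is still $0$.
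So the new path belongs to the class.

This map is injective. It decreases the area by at least $j-i-1$ and the number
of up steps by at most one. Therefore $i$ and $j$ are consecutive contacts with
probability at most $sq^{j-i-1}$. We conclude by summing over $i<k$ and $j>k+K$.
\end{proof}

In the next statement, the two words may occupy different intervals of sites.
Their positions are numbered accordingly.

\begin{proposition}\label{prop:contact}
For every $\varepsilon>0$ there is an integer $M=M(s,t,\varepsilon)$ with the
following property. Take two independent words, each distributed according to the
measure $\mu$ of some class, and a set $S$ of at least $M$ positions common to
both. With probability at least $1-\varepsilon$, some $i\in S$ is a contact of
both words.
\end{proposition}

\begin{proof}
Let $K$ and $r$ be positive integers and $M=2Kr$. Choose $r$ points of $S$ at
mutual distance at least $2K$. To each chosen point $i$ and each of the two words
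we attach the \emph{window} $[i-K,i+K]$, intersected with the set of positions of
that word.

Consider one word and one window. Fix the path outside the interior of the
window, and replace it inside by the lowest nonnegative path with the same
endpoints. The result is weakly below the original path, so it has minimum $0$
and belongs to the class. It has the least area among at most $3^{2K}$ possible
completions. Its conditional probability is therefore at least $(3s)^{-2K}$.

Call the window \emph{low} if this lowest completion has a contact at $i$. This
depends only on the heights at the two ends of the window. If the word has a
contact in each half of the window, then the window is low, because we can follow
$g$ between these two contacts. A truncated half contains an end of the word,
which is a contact. By Lemma~\ref{lem:excursion}, a window fails to be low with
probability at most $\delta=2sq^{K+1}/(1-q)^2$. By Markov's inequality, with
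probability at least $1-4\delta$, at least $r/2$ of the chosen points have a low
window for both words.

Now reveal the heights at the ends of all windows, and then the interiors of the
windows one at a time. Each point whose window is low for both words is a common
contact with conditional probability at least $(3s)^{-4K}$. Hence the probability
that there is no common contact in $S$ is at most
\[
4\delta+\bigl(1-(3s)^{-4K}\bigr)^{r/2}.
\]
It remains to choose $K$ large, and then $r$ large.
\end{proof}

Applying this to two words of the same class, with $S$ a set of regular
positions, we obtain the following.

\begin{corollary}\label{cor:cut}
For every class and every interval $J$ of $2M$ positions,
$\mu_{n,R}(\text{no cut in }J)\leq\varepsilon$.
\end{corollary}

\section{Two overlapping intervals}\label{sec:overlap}

Fix $\varepsilon>0$ and let $M$ be given by Proposition~\ref{prop:contact}.
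Consider three nonempty consecutive intervals of sites
\[
A=\{1,\dots,x\},\qquad B=\{x+1,\dots,y\},\qquad C=\{y+1,\dots,n\},
\]
with $|B|\geq6M$. Nothing is assumed on the lengths of $A$ and $C$. We write $AB$
for $A\cup B$ and $w_{AB}$ for the corresponding factor of a word $w$, and
likewise for the other intervals. We choose in $[x,y]$ three disjoint intervals
$J_1,J_2,J_3$ of $2M$ positions each, in this order from left to right.

Let $G_\Lambda$ be the orthogonal projection on $\ker H_\Lambda$, acting as the
identity on the other sites. For a set $W$ of words, let $\one_W$ be the
orthogonal projection on the span of $W$. By Proposition~\ref{prop:ground},
$G_\Lambda$ is a sum of rank one projections with disjoint supports. Thus
\begin{equation}\label{eq:norm}
\|\one_WG_\Lambda\|^2=\max\ \mu_{|\Lambda|,R}(w\in W),
\end{equation}
where $w_\Lambda$ is random, and the maximum is over $R$ and over the letters of
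$w$ outside $\Lambda$.

The goal of this section is to show that $G_{AB}G_{BC}$ is close to $G_{ABC}$. We
start with a combinatorial fact.

\begin{lem}\label{lem:twocuts}
Let $w$ be any word of length $n$ and let $x\leq j<i\leq y$. If $j$ is a cut of
$w_{AB}$ and $i$ is a cut of $w_{BC}$, then $i$ or $j$ is a cut of $w$.
\end{lem}

\begin{proof}
If $j$ satisfies (C1) in $w_{AB}$, or if $i$ satisfies (C2) in $w_{BC}$, then the
same holds in $w$. Assume that this is not the case, and let $h$ be the path of
$w$.

The position $j$ satisfies (C2) or (C3) in $w_{AB}$. This gives $h(j)\leq h(i)$,
with strict inequality under (C2). The position $i$ satisfies (C1) or (C3) in
$w_{BC}$. This gives $h(i)\leq h(j)$, with strict inequality under (C1). So both
satisfy (C3), and $h(i)=h(j)$ is the minimum of $h$ both on $[0,y]$ and on
$[x,n]$. Hence $h(i)=h(j)=0$.
\end{proof}

When $w_{BC}$, respectively $w_{AB}$, is proper, we set
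\[
\alpha(w)=\bigl(w_A,\red(w_{BC})\bigr),\qquad
\beta(w)=\bigl(\red(w_{AB}),w_C\bigr).
\]

\begin{definition}
A value of $\alpha$ is \emph{good} if it is equal to $\alpha(w^*)$ for some
proper word $w^*$ having a cut in $J_1\cup J_2$. We denote by $E$ the set of
words $w$ such that $w_{BC}$ is proper and $\alpha(w)$ is good.
\end{definition}

All the words with a given good value of $\alpha$ are proper and lie in the class
of $w^*$. The projection $\one_E$ commutes with $G_{BC}$.

\begin{lem}\label{lem:bad}
We have $\|G_{AB}(1-\one_E)G_{BC}\|\leq2\sqrt\varepsilon$.
\end{lem}

\begin{proof}
Let $W_1$ be the set of words such that $w_{AB}$ has no cut in $J_1$, and let
$W_2$ be the set of words such that $w_{BC}$ has no cut in $J_2$. By
\eqref{eq:norm} and Corollary~\ref{cor:cut},
\[
\|G_{AB}\one_{W_1}\|\leq\sqrt\varepsilon,\qquad
\|\one_{W_2}G_{BC}\|\leq\sqrt\varepsilon.
\]
A word contributes to $G_{AB}(1-\one_E)G_{BC}$, through the middle factor, only
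if $w_{AB}$ and $w_{BC}$ are both proper. Let $w$ be such a word, with
$w\notin W_1\cup W_2$. By Lemma~\ref{lem:twocuts} it has a cut in $J_1\cup J_2$.
No matched pair passes over this cut, so every matched pair lies within $AB$ or
within $BC$. Hence $w$ is proper, and $w\in E$. It follows that
\[
G_{AB}(1-\one_E)G_{BC}
=G_{AB}\one_{W_1\setminus E}G_{BC}+G_{AB}\one_{W_2\setminus(W_1\cup E)}G_{BC},
\]
and each term has norm at most $\sqrt\varepsilon$.
\end{proof}

\begin{lem}\label{lem:coupling}
Let $\alpha_0$ be a good value of $\alpha$ taken on the class $\Cl(n,R)$. The
laws of $\beta$ under $\mu_{n,R}$ and under
$\mu_{n,R}(\,\cdot\mid\alpha=\alpha_0)$ are at total variation distance at most
$\varepsilon$.
\end{lem}

\begin{proof}
Suppose that a word of $\Cl(n,R)$ has a cut at $i\in[x,y]$, and write it as
$w'w''$ as in Lemma~\ref{lem:factor}. The reduced words of $w'$ and $w''$ are
determined by $i$. Therefore
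\begin{equation}\label{eq:sides}
\alpha\text{ is a function of }(i,w'),\qquad
\beta\text{ is a function of }(i,w'').
\end{equation}

Let $g$ be the lowest path of $\Cl(n,R)$, and let $g_0\geq g$ be the lowest path
of a word with $\alpha=\alpha_0$. Let $w^*$ be a word with $\alpha(w^*)=\alpha_0$
and a cut at some $i_0\in J_1\cup J_2$. A word of the class with path $g$ also
has a cut at $i_0$. Glue its part after $i_0$ to the part of $w^*$ before $i_0$.
By Lemma~\ref{lem:factor} and~\eqref{eq:sides}, we obtain a word with
$\alpha=\alpha_0$ that follows $g$ after $i_0$. Hence $g_0=g$ on $J_3$.

Take independent words $w$ and $\tilde w$ with laws $\mu_{n,R}$ and
$\mu_{n,R}(\,\cdot\mid\alpha=\alpha_0)$. The factor $\tilde w_{BC}$ is
distributed according to the measure $\mu$ of its class. Its contacts are the
positions of $[x,n]$ where the path of $\tilde w$ meets $g_0$. Let $S$ be the set
of positions in $J_3$ that are regular for $\Cl(n,R)$, so that $|S|\geq M$. Since
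$g_0=g$ on $S$, a contact of $\tilde w_{BC}$ in $S$ is a cut of $\tilde w$. By
Proposition~\ref{prop:contact}, the words $w$ and $\tilde w$ have a common cut in
$S$ with probability at least $1-\varepsilon$.

Let $\tau$ be the first such cut. Within the class the path starts at a fixed
height, so by~\eqref{eq:cut} the event $\tau=i$ depends only on the first $i$
letters of the two words. Condition on these letters. By Lemma~\ref{lem:factor},
the rest of $w$ has law $\mu_{n-i,R''}$. The same is true of $\tilde w$, because
by~\eqref{eq:sides} the condition $\alpha=\alpha_0$ only involves its first $i$
letters. By~\eqref{eq:sides} again, $\beta(w)$ and $\beta(\tilde w)$ have the
same law on the event $\tau=i$. Summing over $i$ proves the lemma.
\end{proof}

\begin{thm}\label{thm:overlap}
We have $\|G_{AB}G_{BC}-G_{ABC}\|\leq4\sqrt\varepsilon$.
\end{thm}

\begin{proof}
Since $G_{ABC}G_{AB}=G_{ABC}G_{BC}=G_{ABC}$, we can write
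\[
G_{AB}G_{BC}-G_{ABC}=(1-G_{ABC})G_{AB}(1-\one_E)G_{BC}+T,
\]
where $T=(G_{AB}-G_{ABC})\one_EG_{BC}$. The first term has norm at most
$2\sqrt\varepsilon$ by Lemma~\ref{lem:bad}.

The operator $T$ vanishes on the words that are not proper, and it preserves the
span of each class. Identify the span of $\Cl(n,R)$ with $L^2(\mu_{n,R})$ by
$f\mapsto\sum_wf(w)\sqrt{\mu_{n,R}(w)}\ket w$. Then $G_{BC}$ and $G_{AB}$ are the
conditional expectations given $\alpha$ and given $\beta$, and $G_{ABC}$ is the
expectation. It is therefore enough to bound $\|Tf\|$ when $f$ is a function of
$\alpha$ supported on good values. Writing $\Prob$ for $\mu_{n,R}$, we have
\[
Tf(\beta)=\sum_\alpha f(\alpha)\bigl(\Prob(\alpha\mid\beta)-\Prob(\alpha)\bigr).
\]
The Cauchy--Schwarz inequality gives
$|Tf(\beta)|^2\leq2\sum_\alpha|f(\alpha)|^2\,
|\Prob(\alpha\mid\beta)-\Prob(\alpha)|$. Averaging over $\beta$ and using
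Lemma~\ref{lem:coupling}, we get
\[
\|Tf\|^2\leq2\sum_\alpha|f(\alpha)|^2\Prob(\alpha)
\sum_\beta\bigl|\Prob(\beta\mid\alpha)-\Prob(\beta)\bigr|
\leq4\varepsilon\|f\|^2.
\]
Thus $\|T\|\leq2\sqrt\varepsilon$.
\end{proof}

For the pinned chain we need a variant. We denote by $G^{\rm left}_\Lambda$ and
$G^{\rm right}_\Lambda$ the projections on the kernel of $H_\Lambda$ plus the
left or the right boundary term.

\begin{corollary}\label{cor:boundary}
We have
\[
\|G^{\rm left}_{AB}G_{BC}-G^{\rm left}_{ABC}\|\leq5\sqrt\varepsilon,\qquad
\|G_{AB}G^{\rm right}_{BC}-G^{\rm right}_{ABC}\|\leq5\sqrt\varepsilon.
\]
\end{corollary}

\begin{proof}
Let $F$ be the set of words such that $w_{AB}$ has no unmatched down letter, and
let $F'\subset F$ be the set of words with no unmatched down letter at all. By
Proposition~\ref{prop:ground}, $G^{\rm left}_{AB}=\one_FG_{AB}$ and
$G^{\rm left}_{ABC}=\one_{F'}G_{ABC}$. Hence
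\[
G^{\rm left}_{AB}G_{BC}-G^{\rm left}_{ABC}
=\one_F(G_{AB}G_{BC}-G_{ABC})+\one_{F\setminus F'}G_{ABC}.
\]
If a word has an unmatched down letter and a cut at $i\geq1$, then each of (C1),
(C2) and (C3) forces an unmatched down letter before $i$. So the words of
$F\setminus F'$ have no cut in $J_1$. By~\eqref{eq:norm} and
Corollary~\ref{cor:cut}, the last term has norm at most $\sqrt\varepsilon$. This
proves the first bound. The second follows by reversing the words, exchanging
$u_c$ with $d_c$, and taking adjoints.
\end{proof}

\section{The spectral gap}\label{sec:gap}

We now apply the argument of Fannes, Nachtergaele and Werner~\cite{FNW}, starting
with their inequality for two projections.

\begin{lem}[\cite{FNW}]\label{lem:fnw}
Let $G$ and $G'$ be orthogonal projections on a finite-dimensional space, and let
$G\wedge G'$ be the projection on the intersection of their ranges. If
$\|GG'-G\wedge G'\|\leq\eta$, then $P=1-G$ and $P'=1-G'$ satisfy
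\[
PP'+P'P\geq-\eta(P+P').
\]
\end{lem}

\begin{proof}
By Jordan's lemma, the space is an orthogonal sum of invariant lines, on which
$P$ and $P'$ commute, and of invariant planes, on which $G$ and $G'$ project on
two lines at an angle $\theta\in(0,\pi/2)$. On such a plane $\cos\theta\leq\eta$,
and $P+P'$ has eigenvalues $1\pm\cos\theta$. Hence
$(P+P')^2\geq(1-\eta)(P+P')$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\varepsilon=1/400$, so that $5\sqrt\varepsilon=1/4$, and let $m=6M$. There
are finitely many chains of length less than $4m$, so we may assume $N\geq4m$.
Let $H$ be the open, pinned or periodic chain. Divide its sites into $k\geq4$
consecutive blocks $B_1,\dots,B_k$ with $m\leq|B_i|<2m$.

Let $H_i$ be the sum of the terms of $H$ supported in $B_i\cup B_{i+1}$,
including a boundary term if there is one. Here $1\leq i<k$, or $i$ is taken
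modulo $k$ in the periodic case. Let $1-P_i$ be the projection on $\ker H_i$, and
let $\widetilde H=\sum_iP_i$. Every term of $H$ occurs in one or two of the
$H_i$. Therefore $\ker H=\ker\widetilde H$ and
\begin{equation}\label{eq:compare}
H\geq\frac12\sum_iH_i\geq\frac\kappa2\,\widetilde H,
\end{equation}
where $\kappa>0$ is the smallest positive eigenvalue of the finitely many
operators $H_\Lambda$ with $|\Lambda|\leq4m$, with or without one boundary term.

Every term of $H_{B_i\cup B_{i+1}\cup B_{i+2}}$ occurs in $H_i$ or in $H_{i+1}$.
Since $k\geq4$, at most one boundary term occurs in these two operators. Thus
Theorem~\ref{thm:overlap} and Corollary~\ref{cor:boundary} allow us to apply
Lemma~\ref{lem:fnw} with $\eta=1/4$:
\[
P_iP_{i+1}+P_{i+1}P_i\geq-\tfrac14(P_i+P_{i+1}).
\]
If $i\neq j$ are not neighbors, then $P_i$ and $P_j$ act on disjoint sets of
sites, and $P_iP_j\geq0$. Each index has at most two neighbors, so
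$\widetilde H^2\geq\frac12\widetilde H$. The positive eigenvalues of
$\widetilde H$ are therefore at least $1/2$. By~\eqref{eq:compare}, those of $H$
are at least $\kappa/4$.
\end{proof}

The theorem also has a classical reading. Consider the continuous-time Markov
chain on $\Cl(n,R)$ in which each move $w\to w'$ is performed at rate
$\mu(w')/(\mu(w)+\mu(w'))$, where $\mu=\mu_{n,R}$. It is reversible with respect
to $\mu$.

\begin{corollary}
The relaxation time of this Markov chain is at most $1/\gamma(s,t)$, for every
$n$ and every $R$.
\end{corollary}

\begin{proof}
Let $\psi=\sum_wf(w)\sqrt{\mu(w)}\ket w$. Its squared distance to the kernel of
the open chain $H$ is $\Var_\mu(f)$. A move between $w$ and $w'$ contributes
\[
\frac{\mu(w)\mu(w')}{\mu(w)+\mu(w')}\,|f(w)-f(w')|^2
\]
to $\bra\psi H\ket\psi$, and the other terms of $H$ vanish on proper words. So
$\bra\psi H\ket\psi$ is the Dirichlet form of $f$. By Theorem~\ref{thm:main} it
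is at least $\gamma\Var_\mu(f)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Together with the results for $t\geq1$ recalled in the introduction,
Theorem~\ref{thm:main} shows that the entanglement transition of the colored
chains at $t=1$ is also the point where the gap closes.

Our argument gives no useful value for $\gamma(s,t)$, since the constant $\kappa$
is not estimated and the integer $M$ is very large when $t$ is close to $1$. An
upper bound is easy to find for the open Motzkin chain. On the class
$\Cl(N,u_1^{N-1})$ the single letter $0$ performs a biased walk, whose positive
eigenvalues are $1-\frac{2t}{1+t^2}\cos(\pi j/N)$ for $1\leq j<N$. Hence
$\gamma(s,t)\leq(1-t)^2/(1+t^2)$. We do not know whether the gap is bounded below
by a power of $1-t$ as $t\to1$, nor whether its order depends on the number of
colors.

It would also be interesting to decide whether the gap of the pinned chains
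survives small local perturbations. The open chains have exponentially many
ground states, and these can be told apart by local measurements, so the
frustration-free structure alone does not answer this question.

\end{document}
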